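\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zm}{\underline{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{A short proof of Dugger's theorem on the Postnikov tower for $KR$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{D}, Dugger constructed a spectral sequence
\[ H^{p,-\frac q2}(X;\Zm)\Rightarrow KR^{p+q}(X) \]
running from equivariant cohomology to Atiyah's $KR$-theory. It arises
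from a tower of $\Z/2$-spaces approximating $\Z\times BU$, and the main
theorem of that paper identifies the layers of the tower. Our purpose is to
give a short proof of this theorem. Apart from the periodicity theorems of
Bott and Atiyah, the proof uses only elementary homotopy theory.

\medskip

We need some notation to state the result. Let $G=\Z/2$ and let $\sigma$ be
the sign representation. Every real representation has the form
$V=p+q\sigma$, and $S^V$ is its one-point compactification. The sphere
$S^{n+n\sigma}$ is also written $S^{2n,n}$. The Eilenberg-MacLane space of
the constant Mackey functor $\Zm$ in degree $V$ is $K(\Zm,V)$, or
$K(\Z(n),2n)$ when $V=n+n\sigma$. We let $G$ act on $\Z\times BU$ by complex
conjugation, and write $\beta^n\colon S^{2n,n}\ra\Z\times BU$ for the $n$th
power of the Bott class.

Dugger's Postnikov section $P_VX$ is obtained from $X$ by repeatedly coning
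off all maps from $S^W$ and $G_+\wedge S^W$, where $W$ properly contains
$V$. We abbreviate $P_{n+n\sigma}$ to $P_{2n}$. The following is
\cite[Theorem 1.1]{D}, with part (a) in the more general form of
\cite[Theorem 3.8]{D}.

\begin{thm}[Dugger]
\label{th:main}
Let $n\geq 1$.
\begin{enumerate}[(a)]
\item There is a weak equivalence $P_{2n}(S^{2n,n})\simeq K(\Z(n),2n)$.
More generally, $P_V(S^V)\simeq K(\Zm,V)$ whenever $V^G\neq 0$.
\item The maps
\[ P_{2n}(S^{2n,n})\xrightarrow{P_{2n}(\beta^n)}P_{2n}(\Z\times BU)
\lra P_{2n-2}(\Z\times BU) \]
form a homotopy fiber sequence.
\end{enumerate}
\end{thm}

The restriction $n\geq 1$ is implicit in \cite{D}. It is needed because
$P_0(S^0)\simeq S^0$.

\begin{cor}
\label{co:tower}
The tower $\{P_{2n}(\Z\times BU)\}_{n\geq 0}$ has homotopy limit
$\Z\times BU$ and bottom term $\Z$. For $n\geq 1$ its $n$th layer is
$K(\Z(n),2n)$, on which the Adams operation $\psi^k$ acts as multiplication
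by $k^n$.
\end{cor}

Most of the labor in \cite{D} goes into part (a). There $K(\Zm,V)$ is
identified with the infinite symmetric product of $S^V$, using dos Santos's
equivariant Dold-Thom theorem and a group completion argument. The
symmetric product filtration is then analyzed one stage at a time, by
studying the fixed sets of certain orbit spaces of the symmetric groups.
The $RO(G)$-graded cohomology of a point is used along the way. Part (b)
requires in addition a second family of Postnikov functors, and Lewis's
results on $V$-connected spaces.

We use none of this. Instead we give three conditions on a map
$u\colon S^V\ra Y$ which force $Y$ to be $P_V(S^V)$
(Theorem~\ref{th:recog}). They ask that $Y$ admit no essential maps from the
spheres being coned off, that it have the expected underlying homotopy type,
and that its fixed set be as highly connected as that of $S^V$. Parts (a)
and (b) are the cases where $Y$ is the Eilenberg-MacLane space and the
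homotopy fiber.

The reason the criterion works is that the first two conditions make the
forgetful map $[S^V,Y]\ra\pi_{|V|}(Y)$ injective and the fixed-point map
$[S^V,Y]\ra\pi_{|V^G|}(Y^G)$ surjective. So if $u$ generates the bottom
homotopy group of $Y$, it also generates the bottom homotopy group of $Y^G$.
This is all we need to know about $Y^G$. We never have to determine the
order of that group, nor compute any of the higher ones.

\subsection{Acknowledgments}
The functors $P_V$ are Dugger's. So is the idea of relating maps out of
$S^{V+\sigma}$ to injectivity of the forgetful map, which appears in
\cite[Lemma 4.5]{D}. His informal explanation of part (a), following
\cite[Theorem 3.8]{D}, also turns on this sphere.

The closest later work is stable. Hill, Hopkins and Ravenel showed that the
zero slices in $G$-spectra are the Mackey functors with injective
restrictions, so that the zero slice of the sphere spectrum is $H\Zm$
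\cite[Proposition 4.50]{HHR}, \cite[Section 2]{Hi}. Together with their
description of $(-1)$-slices and the invertibility of $S^{2,1}$, this gives
formulas for all slices of a $\Z/2$-spectrum \cite[Section 2.4]{HM}. That is
the shortest route we know to the stable analog of Theorem~\ref{th:main},
and our use of injectivity is modeled on it. It does not by itself prove
Theorem~\ref{th:main}, which concerns the spaces $S^{2n,n}$ and
$\Z\times BU$, and for these one cannot desuspend to degree zero. The
argument below works directly with spaces and needs no slice theory.

Two further debts should be recorded. The principle that such functors are
governed by the connectivity of fixed sets is due, stably, to Ullman
\cite{U} and to Hill and Yarnall \cite[Section 2]{HY}; an unstable relative
is the Whitehead theorem of Lewis \cite[Lemma 3.7]{L}. The vanishing
condition in Lemma~\ref{le:even} is the one that Hill and Meier call
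evenness \cite[Definition 3.1]{HM}. None of these results is assumed here.
Our contribution is Theorem~\ref{th:recog} and the deduction of both halves
of Dugger's theorem from it.

\subsection{Organization of the paper}
Section 2 fixes conventions and proves two small lemmas. Section 3 recalls
the functors $P_V$ and states the criterion. Section 4 applies the criterion
to $\Z\times BU$. Section 5, which does not depend on Section 4, proves the
criterion and Theorem~\ref{th:main}(a).

\section{Background}

\subsection{Basic setup}
Spaces are compactly generated weak Hausdorff $G$-spaces, maps are
equivariant, and basepoints are fixed. We write $[A,X]$ for the set of
\emph{pointed} equivariant homotopy classes. The symbol $\pi_k(X)$ always
refers to the underlying nonequivariant space, as does any statement about
the connectivity of $X$. Thus
\[ [G_+\wedge S^W,X]=\pi_{|W|}(X) \qquad\text{and}\qquad
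   [S^k,X]=\pi_k(X^G), \]
where $|W|=\dim W$. A \dfn{weak equivalence} is a map which is an ordinary
weak equivalence on underlying spaces and on fixed sets. A map of ordinary
spaces is \dfn{$m$-connected} if, at all basepoints, it is bijective on
$\pi_k$ for $k<m$ and surjective on $\pi_m$. Recall that passage to fixed
sets commutes with homotopy fibers.

The next lemma is our main tool.

\begin{lemma}
\label{le:tool}
Let $X$ be a pointed space and let $W=k+r\sigma$.
\begin{enumerate}[(a)]
\item If $[S^{W+\sigma},X]=0$, then the forgetful map
$[S^W,X]\ra\pi_{|W|}(X)$ has trivial kernel.
\item If $\pi_i(X)=0$ for all $i<|W|$, then the fixed-point map
$[S^W,X]\ra\pi_k(X^G)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The sphere $S^\sigma$ is the mapping cone of $G_+\ra S^0$. For each
representation $U$ we therefore have an exact sequence of pointed sets
\[ [S^{U+\sigma},X]\lra[S^U,X]\lra\pi_{|U|}(X). \]
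Taking $U=W$ gives (a). Taking $U=k+i\sigma$ for $0\leq i<r$ shows, under
the hypothesis of (b), that every map in the chain
\[ [S^{k+r\sigma},X]\ra[S^{k+(r-1)\sigma},X]\ra\cdots\ra[S^k,X] \]
is surjective.
\end{proof}

\subsection{Eilenberg-MacLane spaces}
\label{se:EM}
The space $K=K(\Zm,V)$ is the $V$th space of the $\Omega$-spectrum $H\Zm$.
We use only the properties that define an Eilenberg-MacLane space of this
type \cite[Definition 1.4]{L}, so any model will do:
\begin{enumerate}[(E1)]
\item $K$ is $(|V|-1)$-connected and $K^G$ is $(|V^G|-1)$-connected;
\item $\Omega^VK$ is weakly equivalent to the discrete group $\Z$ with
trivial action.
\end{enumerate}
For the $V$th space of $H\Zm$, (E2) is the dimension axiom. Property (E1)
holds because $\pi_*(K)$ and $\pi_*(K^G)$ are the reduced ordinary and
Bredon homology of $S^V$, and $S^V$ is built from its basepoint using cells
of dimension at least $|V^G|$.

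\subsection{The space $\Z\times BU$}
\label{se:BU}
From now on we write $B=\Z\times BU$, so that $B^G=\Z\times BO$. We quote
two classical theorems. By Bott periodicity \cite{B}, $\pi_{2n-1}(B)=0$ and
$\pi_{2n}(B)$ is infinite cyclic on $\beta^n$. By Atiyah's Real periodicity
\cite{At}, multiplication by $\beta$ gives a weak equivalence
$B\ra\Omega^{1+\sigma}B$. The latter enters only through the following
lemma.

\begin{lemma}
\label{le:even}
For $n\geq 1$ one has $[S^{(n-1)+n\sigma},B]=0$.
\end{lemma}

\begin{proof}
Periodicity identifies this set with $[S^\sigma,B]$. A pointed map
$S^\sigma\ra B$ amounts to a path in $B$ from the basepoint to a point of
$B^G$. Hence $[S^\sigma,B]=\pi_1(BU,BO)$, which is trivial because $BU$ is
simply connected and $BO$ is connected.
\end{proof}

\section{Equivariant Postnikov-section functors}

Here we recall the definition of $P_V$ from \cite[Section 3]{D}, check its
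formal properties, and state our criterion.

\medskip

For $V=p+q\sigma$, let $\cA_V$ be the set of spaces $S^W$ and
$G_+\wedge S^W$, where $W=a+b\sigma$ with $a\geq p$, $b\geq q$ and
$W\neq V$. This set is closed under suspension. A space $Z$ is
\dfn{$V$-null} if $[A,Z]=0$ for every $A\in\cA_V$ and every choice of
basepoint in $Z^G$. Equivalently, every unpointed map $A\ra Z$ extends over
the cone $CA$. When $Z^G$ is connected it suffices to check one basepoint.

To form $P_VX$, attach a cone to $X$ along every unpointed map $A\ra X$ with
$A\in\cA_V$, repeat this countably many times, and take the union. If
$U\subseteq V$ then $\cA_V\subseteq\cA_U$. So $U$-null spaces are $V$-null,
and there is a natural map $P_VX\ra P_UX$ under $X$.

\begin{prop}[Properties of $P_V$]
\label{pr:P}
Let $X$ be a pointed space, and let $Z$ and $Z'$ be pointed $V$-null spaces.
\begin{enumerate}[(a)]
\item $P_VX$ is $V$-null, and the restriction $[P_VX,Z]\ra[X,Z]$ is a
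bijection.
\item The map $X\ra P_VX$ is $(|V|+1)$-connected, and $X^G\ra(P_VX)^G$ is
$|V^G|$-connected.
\item $\pi_k(Z)=0$ for $k>|V|$.
\item The homotopy fiber of a pointed map $Z\ra Z'$ is $V$-null.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds for any nullification functor (cf.\ \cite{F}). By compactness
a map $A\ra P_VX$ lands in a finite stage, and so it is coned off at the
next one. Since $\cA_V$ is closed under suspension, the spaces of pointed
maps $A\ra Z$ are weakly contractible. Thus $\Map^G(CA,Z)\ra\Map^G(A,Z)$ is
an acyclic fibration, and hence so is $\Map^G(P_VX,Z)\ra\Map^G(X,Z)$. Now
restrict to the subspaces of pointed maps.

For (b), observe that each $A\in\cA_V$ is a wedge of spheres of dimension at
least $|V|+1$, and that $A^G$ is a point or a sphere of dimension at least
$|V^G|$. Up to homotopy, then, the construction attaches cells of dimension
at least $|V|+2$ to $X$ and cells of dimension at least $|V^G|+1$ to $X^G$.

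Part (c) is nullity with respect to the spaces $G_+\wedge S^W$. For (d), let
$F$ be the homotopy fiber and use the exact sequence
$[\Sigma A,Z']\ra[A,F]\ra[A,Z]$, which is available at every basepoint in
$F^G$.
\end{proof}

We can now state the criterion. Its proof is given in
Section~\ref{se:spheres}.

\begin{thm}
\label{th:recog}
Let $V=p+q\sigma$ with $p\geq 1$, and put $d=p+q$. Let $u\colon S^V\ra Y$ be
a pointed map, and suppose that
\begin{enumerate}[(i)]
\item $Y$ is $V$-null;
\item $Y$ is $(d-1)$-connected, and $u$ induces an isomorphism on $\pi_d$;
\item $Y^G$ is $(p-1)$-connected.
\end{enumerate}
Then the extension of $u$ to a map $j\colon P_V(S^V)\ra Y$ is a weak
equivalence.
\end{thm}

\section{The Postnikov tower for $\Z\times BU$}

This section proves Theorem~\ref{th:main}(b). Fix $n\geq 1$, put
$S=S^{2n,n}$, and let $F_n$ be the homotopy fiber of
$P_{2n}B\ra P_{2n-2}B$.

Both $S$ and $\Sigma S$ are among the spheres coned off by $P_{2n-2}$, so
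\[ [S,P_{2n-2}B]=0=[\Sigma S,P_{2n-2}B]. \]
It follows that the composite of $\beta^n\colon S\ra B$ with $B\ra P_{2n}B$
lifts, uniquely up to homotopy, to a map $u\colon S\ra F_n$.

\begin{prop}
\label{pr:fiber}
The map $u\colon S\ra F_n$ satisfies the hypotheses of
Theorem~\ref{th:recog} for $V=n+n\sigma$.
\end{prop}

\begin{proof}
(i) Both $P_{2n}B$ and $P_{2n-2}B$ are $V$-null, so
Proposition~\ref{pr:P}(d) applies.

\smallskip

(ii) By Proposition~\ref{pr:P}(b,c), the homotopy groups of $P_{2m}B$ agree
with those of $B$ through degree $2m$ and vanish above it. So
$\pi_k(F_n)\cong\pi_k(B)$ for $k=2n-1$ and $k=2n$, and $\pi_k(F_n)=0$
otherwise. By Bott periodicity $\pi_{2n-1}(F_n)=0$, and $\pi_{2n}(F_n)$ is
infinite cyclic on $u$.

\smallskip

(iii) By Proposition~\ref{pr:P}(b), the maps from $B^G$ to $(P_{2n}B)^G$ and
to $(P_{2n-2}B)^G$ are $n$-connected and $(n-1)$-connected, respectively.
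Hence $(P_{2n}B)^G\ra(P_{2n-2}B)^G$ is $(n-1)$-connected, and
$\pi_k(F_n^G)=0$ for $k\leq n-2$.

It remains to treat $k=n-1$. Put $W=(n-1)+n\sigma$. By (ii) and
Lemma~\ref{le:tool}(b), the map $[S^W,F_n]\ra\pi_{n-1}(F_n^G)$ is
surjective, so it is enough to show that $[S^W,F_n]=0$. As $\Sigma S^W=S$,
there is an exact sequence of pointed sets
\[ 0=[S,P_{2n-2}B]\lra[S^W,F_n]\lra[S^W,P_{2n}B]. \]
The sphere $S^W$ is built from its basepoint using one fixed cell of
dimension $n-1$ and free cells of dimension at most $2n-1$. The pair
$(P_{2n}B,B)$ is $(2n+1)$-connected, and its fixed pair is $n$-connected. So
any pointed map $S^W\ra P_{2n}B$ can be deformed into $B$, one cell at a
time. It is then null by Lemma~\ref{le:even}. Both outer terms of the
sequence therefore vanish, and so does the middle one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
By Proposition~\ref{pr:fiber} and Theorem~\ref{th:recog}, $u$ extends to a
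weak equivalence $j\colon P_{2n}S\ra F_n$. The composite of $j$ with
$F_n\ra P_{2n}B$ agrees up to homotopy with $P_{2n}(\beta^n)$ on $S$. By
Proposition~\ref{pr:P}(a), the two maps are homotopic on all of $P_{2n}S$.
\end{proof}

\begin{remark}
The proof applies, for a given $n$, to any pointed space $X$ and any pointed
map $S^{2n,n}\ra X$ inducing an isomorphism on $\pi_{2n}$, provided that
$\pi_{2n-1}(X)=0$ and $[S^{(n-1)+n\sigma},X]=0$. No loop structure on $X$ is
required.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{co:tower}]
The map $B\ra P_{2n}B$ is at least $n$-connected on both underlying spaces
and fixed sets, which identifies the homotopy limit.

For the bottom term, Proposition~\ref{pr:P}(b) shows that $B\ra P_0B$ is
bijective on components, and surjective on components of fixed sets. Since
$\pi_0(B^G)\ra\pi_0(B)=\Z$ is a bijection, both $P_0B$ and $(P_0B)^G$ have
$\Z$ as their set of components. Nullity kills all their higher homotopy
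groups, so $P_0B\simeq\Z$.

The layers are given by Theorem~\ref{th:main}. Finally, by
Proposition~\ref{pr:P}(a) and Lemma~\ref{le:tool}(a) the maps
\[ [P_{2n}S,F_n]\lra[S,F_n]\lra\pi_{2n}(F_n) \]
are injective. So in the pointed homotopy category a self-map of
$F_n\simeq P_{2n}S$ is determined by its effect on
$\pi_{2n}(F_n)\cong\pi_{2n}(B)$. On this group $\psi^k$ acts as
multiplication by $k^n$.
\end{proof}

\section{Postnikov sections of spheres}
\label{se:spheres}

We finish by proving the criterion and applying it to Eilenberg-MacLane
spaces.

\begin{proof}[Proof of Theorem~\ref{th:recog}]
Write $P=P_V(S^V)$, and let $D$ be the homotopy fiber of $j\colon P\ra Y$.
By Proposition~\ref{pr:P}(a,b), the inclusion $S^V\ra P$ also satisfies
(i)--(iii). By (ii) and Proposition~\ref{pr:P}(c), the underlying spaces of
$P$ and $Y$ are both of type $K(\Z,d)$, and $j$ is an isomorphism on
$\pi_d$. So $j$ is a nonequivariant weak equivalence, and $\pi_i(D)=0$ for
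all $i$. Since $P^G$ and $Y^G$ are connected, it remains to show that
$\pi_k(D^G)=0$ for all $k\geq 0$.

\smallskip

Suppose first that $k\geq p$. Then $S^{k+(q+1)\sigma}$ belongs to $\cA_V$,
and $D$ is $V$-null by Proposition~\ref{pr:P}(d). By
Lemma~\ref{le:tool}(b) we have a surjection
\[ 0=[S^{k+(q+1)\sigma},D]\lra\pi_k(D^G). \]

\smallskip

Now suppose that $k<p$. Consider the forgetful and fixed-point maps
\[ \pi_d(Y)\longleftarrow[S^V,Y]\lra\pi_p(Y^G), \]
which are group homomorphisms because $p\geq 1$. The left one is injective,
by (i) and Lemma~\ref{le:tool}(a). The right one is surjective, by (ii) and
Lemma~\ref{le:tool}(b). Since $u$ generates $\pi_d(Y)$, it generates
$[S^V,Y]$, and hence $u^G$ generates $\pi_p(Y^G)$. But $u^G$ factors through
$P^G$, so $\pi_p(P^G)\ra\pi_p(Y^G)$ is surjective. Below degree $p$ the
homotopy of both $P^G$ and $Y^G$ vanishes, by (iii). Thus in the exact
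sequence
\[ \pi_{k+1}(P^G)\lra\pi_{k+1}(Y^G)\lra\pi_k(D^G)\lra\pi_k(P^G) \]
the first map is surjective and the last term is zero. So $\pi_k(D^G)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $K=K(\Zm,V)$, and let $u\colon S^V\ra K$ correspond to $1\in\Z$ under
(E2). Hypotheses (ii) and (iii) of Theorem~\ref{th:recog} are immediate from
(E1) and (E2).

Since $K^G$ is connected, we may check (i) at the given basepoint. Each
$A\in\cA_V$ has the form $S^V\wedge A'$, where $A'$ is $S^U$ or
$G_+\wedge S^U$ for some $U\neq 0$. The underlying space of $A'$ is
connected, so every pointed map from $A'$ to a discrete space is constant.
Therefore
\[ [A,K]=[A',\Omega^VK]=[A',\Z]=0. \]
Theorem~\ref{th:recog} now gives a weak equivalence $P_V(S^V)\ra K$.
\end{proof}

\end{document}
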